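\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\numberwithin{equation}{section}
\title[Windows of successive minima at exponential scales]{Exact dimensions for windows of successive minima at exponential scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study the $m\times n$ matrices for which, along the associated diagonal lattice orbit, the $a$th successive minimum is asymptotically smaller and the $(b+1)$st is asymptotically larger than $\exp(-\tau t)$. Mirzadeh recently computed the dimension of this set for $\tau=0$. We compute its packing dimension for every window $[a,b]$ and every $\tau\in(-1/m,1/n)$. We also find the exact Hausdorff dimension for small $\tau>0$ for a large class of windows, and it is strictly smaller than the packing dimension. In particular, for $m\geq2$ and $n\geq3$ we obtain a closed formula for the Hausdorff dimension of the set of matrices with a given uniform exponent near $n/m$. When $n$ is large in terms of $m$, we find the Hausdorff dimension of the set of matrices with uniform exponent at least $\omega$, for every $\omega>n/m$.

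The proofs combine the variational principle in parametric geometry of numbers with a time-dependent potential whose coefficients follow a Sturmian sequence.
\end{abstract}
\maketitle

\section{Introduction}
Let $m,n\geq1$ be integers with $d=m+n\geq3$. For $A\in M_{m,n}(\R)$ and $t\geq0$, let $h_{A,i}(t)$ be the logarithm of the $i$th successive minimum of the lattice
\[
 \begin{pmatrix}\mathrm e^{t/m}I_m&0\\0&\mathrm e^{-t/n}I_n\end{pmatrix}
 \begin{pmatrix}I_m&A\\0&I_n\end{pmatrix}\Z^d .
\]
Dani \cite{Dani} characterized singular matrices by the condition $h_{A,1}(t)\to-\infty$. Following work of Cheung \cite{Cheung}, Cheung and Chevallier \cite{CC}, and Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM}, their dimension was determined by Das, Fishman, Simmons and Urba\'nski \cite{DFSU}. The latter authors also proved a dimension lower bound for $k$-singular matrices, which originate in a conjecture of Schmidt settled by Moshchevitin \cite{Mosh}, and conjectured that it is sharp.

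For $1\leq a\leq b\leq d-1$ and $-1/m<\tau<1/n$, define
\[
 \cS_{a,b}(\tau)=\{A:\ h_{A,a}(t)+\tau t\to-\infty,\quad h_{A,b+1}(t)+\tau t\to+\infty\}.
\]
A star will indicate that we remove the trivially singular matrices, that is, those for which some $h_{A,i+1}-h_{A,i}$ tends to infinity. The $k$-singular matrices form the set $\cS_{k-1,k}(0)$. Mirzadeh \cite[Theorem~1.1]{Mir} proved the conjecture just mentioned by showing that, for $a<b$, the sets $\cS_{a,b}(0)$ and $\cS_{a,b}^*(0)$ have Hausdorff and packing dimension
\begin{equation}\label{eq:old}
 \max_{a\leq j\leq b}F_{m,n}(j),\qquad
 F_{m,n}(j)=mn-\frac{mn\,j(d-j)}{d^2}-\Big\{\frac{jm}d\Big\}\Big\{\frac{jn}d\Big\}.
\end{equation}
As reported in \cite{Mir}, Das and Simmons found this formula independently.

Our subject is the case $\tau\ne0$. Put
\[
 w=\frac{n(1+m\tau)}d\in(0,1),\qquad \sigma=dw-n=mn\tau,\qquad \omega=\frac w{1-w}.
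\]
Then $A\in\cS_{a,b}(\tau)$ if and only if, for each constant $K>0$ and all large $T$, the integer solutions of
\[
 \|\mathbf q\|\leq KT,\qquad \|\mathbf p+A\mathbf q\|\leq KT^{-\omega}
\]
span a space whose dimension lies in the window $[a,b]$. The full window $[1,d-1]$ is thus governed by the uniform exponent $\widehat\omega(A)$. Bugeaud, Cheung and Chevallier \cite{BCC} studied this exponent for vectors in the plane. In \cite[Section~3.2]{DFSU}, both dimensions of its level sets are computed for $d=3$, the packing dimension is computed for $n\geq2$, and order-of-magnitude estimates are given in general. We know of no earlier formula with $\tau\neq0$ for any other window with $a<b$.

Two reductions are proved in Section~\ref{sec:templates}. First, the dimensions do not change under $(m,n,a,b,\tau)\mapsto(n,m,d-b,d-a,-\tau)$, so we may take $\tau\geq0$. Second, $\cS_{a,b}(\tau)$ is empty if $aw\geq n$, and otherwise it is unchanged when $b$ is replaced by the largest $j\leq b$ with $jw<n$. So we may also assume $bw<n$.

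Let $c_j(s)$ be the piecewise-linear interpolation of $s(m-j+s)$ at the integers, and set
\[
 \bar c_j=c_j(jw),\quad Q_j=\lfloor jw\rfloor+1,\quad \xi_j=\{jw\},\quad
 \nu_j=m-j+Q_j-1,\quad \gamma_j=Q_j+\nu_j .
\]
Given the window, write
\[
 q=Q_a,\qquad r=\frac{\xi_a}{1-w},\qquad e=\max\{j\in[a,b]:Q_j=q\}.
\]
For $a\leq j\leq e$, let $\mathcal X_j$ consist of the vectors $X\in\R^d$ with coordinate sum $n$ and
\[
 X_1=\dots=X_a\geq X_{a+1}=\dots=X_j\geq X_{j+1}\geq X_{j+2}=\dots=X_d\geq0,
\]
where empty strings are omitted. Define a convex polygon and an affine function by
\begin{gather*}
 \Pi_j=\{X\in\mathcal X_j:\ X_{j+1}\leq w,\quad a(X_a-w)=r(w-X_{j+1})\},\\
 G_j(X)=\bar c_j+\gamma_j\sum_{i\leq j}(X_i-w)+a(j-a)(X_a-X_j)+(d-j-1)(X_{j+1}-X_d).
\end{gather*}

\begin{theorem}\label{thm:main}
Let $1\leq a<b\leq d-1$, $0\leq\tau<1/n$ and $bw<n$. Then
\[
 \dimP\cS_{a,b}(\tau)=\dimP\cS^*_{a,b}(\tau)=mn-\min\{\kappa_0,\kappa_1\},
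\]
where
\[
 \kappa_0=\min_{a\leq j\leq b}c_j(\max\{q,jw\}),\qquad
 \kappa_1=\begin{cases}
 \bar c_a+\dfrac{\sigma r\gamma_a}{\max\{r\gamma_a,\ d-a-r\}},&\bar c_a\leq\bar c_e,\\[10pt]
 \min_{\Pi_e}G_e,&\bar c_a>\bar c_e .
 \end{cases}
\]
If $a+b\leq d$, then the first alternative holds, and $\cS_{a,b}(\tau)\cap\cS_{a,b}^*(0)$ has the same packing dimension.
\end{theorem}

At $\tau=0$ we have $\bar c_j=mn-F_{m,n}(j)$ and $\kappa_1=\min\{\bar c_a,\bar c_e\}$. Since $\bar c_j$ is concave in $j$, the formula reduces to \eqref{eq:old}. We therefore assume $\tau>0$ in the proofs. The last assertion measures how much of $\cS_{a,b}(0)$ survives when an exponential rate is imposed on the $a$th minimum. For the full window, $c_1(1)=m$ and the two branches of the first formula for $\kappa_1$ give the three terms in \cite[Theorem~3.8]{DFSU}. Singleton windows are easier: for $aw<n$ we show in Section~\ref{sec:packing} that
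\begin{equation}\label{eq:single}
 \dimH\cS_{a,a}(\tau)=\dimP\cS_{a,a}(\tau)=mn-c_a(q).
\end{equation}

We turn to Hausdorff dimension. With $s_+=\max\{s,0\}$, put
\begin{equation}\label{eq:theta}
 \theta_j=\inf_{\ell>0}
 \frac{\sigma(1+1/\ell)+\gamma_j\xi_j(1-\xi_j)\ell+\big(\sigma(1+\ell)-\nu_j(1-\xi_j)\ell\big)_+}{1+\xi_j\ell}.
\end{equation}

\begin{theorem}\label{thm:H}
Let $a<b$ and $0<\tau<1/n$. The formula
\begin{equation}\label{eq:H}
 \dimH\cS_{a,b}(\tau)=mn-\min\{c_j(Q_j),\ \bar c_j+\theta_j\}
\end{equation}
holds in each of the following cases.
\begin{enumerate}
\item[(A)] The maximum in \eqref{eq:old} is attained at a single index $j$, one has $j\leq d-2$, and $\tau$ is small in terms of $m,n$.
\item[(B)] $[a,b]=[1,d-1]$, $j=1$, $m\geq2$, $n\geq3$, and $\tau$ is small in terms of $m,n$.
\item[(C)] $[a,b]=[1,d-1]$, $j=1$, $m\geq2$, $n$ is large in terms of $m$, and $\tau$ is arbitrary.
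\end{enumerate}
\end{theorem}

If $\nu_j\geq1$ and $\tau$ is small, then
\begin{equation}\label{eq:closed}
 \theta_j=\sigma(1-2\xi_j)+2\sqrt{\sigma\xi_j(1-\xi_j)(\gamma_j-\sigma)}.
\end{equation}
Indeed, without the positive part, the infimum in \eqref{eq:theta} is the larger root of $(\theta-\sigma)^2=4\sigma\xi_j(\gamma_j(1-\xi_j)-\theta)$. It is attained at some $\ell\geq\sqrt{\sigma/\gamma_j}$, and there the positive part vanishes.

In cases (A) and (B) we have $\theta_j>\sigma$, whereas $\min\{\kappa_0,\kappa_1\}\leq\bar c_j+\sigma$. So the two dimensions separate as soon as $\tau$ becomes positive. For example, take $m=n=3$ and the window of $3$-singularity. Then
\[
 \dimP\cS_{2,3}(\tau)=\begin{cases}
 7-24\tau/(2-9\tau),&0\leq\tau\leq2/21,\\
 5,&2/21\leq\tau\leq1/9,\\
 15(1-3\tau)/2,&1/9\leq\tau\leq1/5,\\
 3,&1/5\leq\tau<1/3,
 \end{cases}
\]
while $\dimH\cS_{2,3}(\tau)=7-21\tau+54\tau^2-6\tau\sqrt{3(1-3\tau)(4-9\tau)}$ for small $\tau>0$.

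\begin{corollary}\label{cor}
Let $m\geq2$ and $n\geq3$. For $\omega>n/m$ sufficiently close to $n/m$, both $\{\widehat\omega=\omega\}$ and $\{\widehat\omega\geq\omega\}$ have Hausdorff dimension
\[
 m(n-1)+\left(\frac{\sqrt{m+n}-\sqrt{\omega(m\omega-n)}}{1+\omega}\right)^2 .
\]
If $n$ is large in terms of $m$, then for every $\omega>n/m$ the Hausdorff dimension of $\{\widehat\omega\geq\omega\}$ is the right side of \eqref{eq:H} with $j=1$.
\end{corollary}

The first assertion replaces the estimate $mn-mn/d-\Theta(\sqrt{\omega-n/m})$ of \cite[Theorem~3.5]{DFSU} by an exact value. We have not determined the Hausdorff dimension for all windows and all $\tau$.

\medskip
\noindent\textbf{Outline of the proof.}
The variational principle expresses the codimensions as minimal average costs of templates. Correcting the cost by the derivative of a potential is a device from \cite{DFSU,Mir}; see \cite{Mor} for related entropy bounds. In Section~\ref{sec:potential} we use the secant lines of \cite{Mir}, and we replace its block-merging lemma by an identity in which every pair of coordinates has its own weight. This gives one potential that is sharp for all indices at once.

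For $\tau>0$ the resulting bound need not be attained, because a template that reaches a cheap state may be unable to remain in the window afterwards. Section~\ref{sec:packing} expresses this obstruction as a linear inequality and shows that there is no other. Section~\ref{sec:hausdorff} treats Hausdorff dimension. There every excursion ending at time $t$ costs an additional $\sigma t$, while long excursions raise the running average. The infimum in \eqref{eq:theta} balances these two effects.

\section{Templates and the cost function}\label{sec:templates}

Templates were introduced in \cite{DFSU}, building on the work of Schmidt and Summerer \cite{SS} and Roy \cite{Roy}. We normalize a template $f$ by $\sum f_i=0$ and use the coordinates $x_i=(nt-mnf_i)/d$. Put $R_j=x_1+\dots+x_j$, and say that \emph{gap $j$ is open} when $x_j>x_{j+1}$. In these coordinates a template is a continuous, locally piecewise-linear map $x:[0,\infty)\to\R^d$ such that
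\begin{enumerate}
\item $x_1\geq\dots\geq x_d$ and $R_d(t)=nt$;
\item $0\leq x_i'\leq1$;
\item $R_j$ is concave with integer slopes on every interval on which gap $j$ is open.
\end{enumerate}
Derivatives are always taken at \emph{regular} times, that is, outside a locally finite set of break points. A \emph{block} $B$ is a maximal set of indices with equal coordinates. It carries $\sum_{i\in B}x_i'$ minus labels and $\sum_{i\in B}(1-x_i')$ plus labels, and both numbers are integers. A set of indices is \emph{level} if it lies in one block. The contraction rate of \cite[Definition~4.5]{DFSU} is $mn-c$, where the \emph{cost}
\[
 c=\sum_{i,k:\ x_i>x_k}x_i'(1-x_k')
\]
counts the pairs formed by a minus label and a plus label in a later block; see \cite[Section~2]{Mir}. Put $C(t)=\int_0^tc$.

\smallskip
\noindent\textit{The variational principle.}
Let $\mathcal B$ be a Borel family of continuous maps $[0,\infty)\to\R^d$ that is closed under bounded perturbations. By \cite[Theorem~4.6]{DFSU},
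\begin{equation}\label{eq:VP}
\begin{aligned}
 \dimH\{A:h_A\in\mathcal B\}&=mn-\inf\ \limsup_{t\to\infty}C(t)/t,\\
 \dimP\{A:h_A\in\mathcal B\}&=mn-\inf\ \liminf_{t\to\infty}C(t)/t,
\end{aligned}
\end{equation}
where the infima run over the templates with $f\in\mathcal B$. Our families are defined by limits at infinity that are insensitive to bounded errors, so \eqref{eq:VP} applies to them. Put
\[
 y_i=x_i-wt=-\frac{mn}d(f_i+\tau t),\qquad Y_j=y_1+\dots+y_j .
\]
Then $Y_d=-\sigma t$. The templates corresponding to $\cS_{a,b}(\tau)$ are those with $y_a\to+\infty$ and $y_{b+1}\to-\infty$, and we call them \emph{admissible}. In upper bounds we consider only times so large that $y_a>0>y_{b+1}$. The number $N=N(t)$ of positive $y_i$ then lies in $[a,b]$, and gap $N$ is open.

\smallskip
\noindent\textit{The two reductions.}
The map $x_i\mapsto t-x_{d+1-i}$ sends $(m,n)$-templates to $(n,m)$-templates. It preserves $c$, and it replaces $y_i$ by $-y_{d+1-i}$ if $\tau$ is replaced by $-\tau$. This proves the first reduction. For the second, $h_{A,i}(t)\leq t/m+O_A(1)$ and Minkowski's second theorem give $jh_{A,j}(t)\geq-(d-j)t/m-O_A(1)$. Hence $h_{A,j}+\tau t$ is bounded below if $jw\geq n$. If in addition $j>a$ and $h_{A,a}+\tau t\to-\infty$, then $h_{A,j}+\tau t\to+\infty$, because $\sum_{i\leq j}(h_{A,i}+\tau t)$ is bounded below for the same reason.

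\section{Two-block estimates and the potential}\label{sec:potential}

Let $jw<n$. Then $1\leq Q_j\leq\min\{j,n\}$. Since $j-Q_j<j(1-w)<m$, we also have $\nu_j\geq0$ and $\gamma_j\geq1$. The function $c_j$ is convex and has slope $\gamma_j$ on $[Q_j-1,Q_j]$. As in \cite[Lemma~3.1]{Mir}, for every integer $Q$,
\begin{equation}\label{eq:secant}
 c_j(Q)=\bar c_j+\gamma_j(Q-jw)+(Q-Q_j)(Q-Q_j+1),
\end{equation}
and the last term is nonnegative.

\begin{lemma}[Concavity]\label{lem:concave}
The sequence $\bar c_j$ is concave in $j$.
\end{lemma}
\begin{proof}
We have $\bar c_j=jw(m-j)+\psi(jw)$, where $\psi$ interpolates the squares of the integers. The first term has second difference $-2w$. The second has second difference $2\sum_{k\in\Z}(w-|jw-k|)_+$, which is at most $2w$ because $w<1$.
\end{proof}

\begin{lemma}[Pair identity]\label{lem:pair}
Suppose that gap $j$ is open at a regular time. Choose a weight $v_{ik}\in[0,1]$ for each pair $i<k$ on the same side of this gap. Summing over these pairs, we have
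\[
 c=c_j(R_j')+\sum v_{ik}(x_i-x_k)'
 +\sum_{x_i>x_k}\big((1-v_{ik})x_i'(1-x_k')+v_{ik}x_k'(1-x_i')\big).
\]
The last sum, which we call the remainder, is nonnegative. It is at least $\eta$ if one side is not level, carries labels of both signs, and has all its weights in $[\eta,1-\eta]$.
\end{lemma}
\begin{proof}
The pairs $i\leq j<k$ contribute $R_j'(m-j+R_j')$ to $c$. Pairs in one block have $x_i'=x_k'$. For the other pairs use $x_i'-x_k'=x_i'(1-x_k')-x_k'(1-x_i')$. Under the final hypothesis, some plus label and some minus label on that side lie in different blocks, and they contribute at least $\eta$.
\end{proof}

Put
\begin{equation}\label{eq:LU}
 L_k=\sum_{i<k}(x_i-x_k)=Y_k-ky_k,\qquad
 U_k=\sum_{i>k}(x_k-x_i)=\sigma t+Y_k+(d-k)y_k .
\end{equation}
Let $\iota_k=Q_k-Q_{k-1}\in\{0,1\}$ for $a<k\leq b$, and let $\iota_{b+1}=1$. Our potential is
\begin{equation}\label{eq:Psi}
 \Psi=\gamma_NY_N+\sum_{a<k\leq N}(1-\iota_k)L_k+\sum_{N<k\leq b+1}\iota_k(U_k-\sigma t)_+ .
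\end{equation}
All its terms are nonnegative. We also put
\[
 \rho_k=(U_k')_+-\iota_k\big((U_k-\sigma t)_+\big)'\geq0 .
\]

\begin{lemma}[Pointwise estimate]\label{lem:point}
Along an admissible template, $\Psi$ is continuous and locally piecewise linear. Its value is unchanged if $N$ is replaced by any $j\in[a,b]$ with $y_j\geq0\geq y_{j+1}$. At regular times,
\begin{equation}\label{eq:point}
 c\geq\bar c_N+\Psi'+\sum_{N<k\leq b+1}\rho_k .
\end{equation}
\end{lemma}
\begin{proof}
If $y_k=0$, then $L_k=U_k-\sigma t=Y_k=Y_{k-1}\geq0$. Since $\gamma_k-\gamma_{k-1}=2\iota_k-1$, the expressions \eqref{eq:Psi} with $N=k$ and with $N=k-1$ agree. This proves the first two claims. Lemma~\ref{lem:pair} and \eqref{eq:secant} give
\[
 c\geq\bar c_N+\gamma_NY_N'+\sum_{k\leq N}(L_k')_++\sum_{k>N}(U_k')_+,
\]
which implies \eqref{eq:point}.
\end{proof}

\section{The packing dimension}\label{sec:packing}

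Write $\kappa=\min\{\kappa_0,\kappa_1\}$. For $a\leq j\leq e$ we have $\gamma_j=m+2q-1-j$, and
\begin{equation}\label{eq:range}
 \bar c_j=wj\gamma_j-q(q-1),\qquad j\gamma_j-a\gamma_a=(j-a)(\gamma_j-a).
\end{equation}
If $a+b\leq d$, then $m\geq(a+e)m/d$ and $2q>2ew\geq(a+e)n/d$. So $\gamma_e\geq a$, and $\bar c_a\leq\bar c_e$ as claimed in Theorem~\ref{thm:main}.

The next lemma uses the fact that an admissible template has to stay in the window in the future.

\begin{lemma}[Continuation constraint]\label{lem:viable}
Let $x$ be admissible. At a large regular time $t$ with $c(t)<\kappa_0$ and $z=-y_{e+1}(t)\geq0$, we have $Y_a(t)\geq rz$.
\end{lemma}
\begin{proof}
Put $t_1=t+z/(1-w)$. For $s\in[t,t_1]$, let $J(s)$ be the number of indices $i$ with $x_i(s)>x_{e+1}(t)+s-t$. The right side is at most $ws$, so $J(s)\geq a$. Moreover $J$ is nonincreasing, $J(t)\leq e$, and gap $J(s)$ is open at time $s$.

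The right derivative $R_{J(s)}'(s+)$ is nonincreasing in $s$. While $J$ is constant, this is concavity. When $J$ drops from $J_1$ to $J_2$, we have $R'_{J_2}(s+)\leq R'_{J_2}(s-)\leq R'_{J_1}(s-)$. At $s=t$ this derivative is at most $q-1$, since otherwise $c(t)\geq c_{J(t)}(q)\geq\kappa_0$. Hence $R_a'\leq q-1$ on $[t,t_1]$, that is, $Y_a'\leq-\xi_a$. Therefore $0<Y_a(t_1)\leq Y_a(t)-rz$.
\end{proof}

\begin{proof}[Upper bound in Theorem~\ref{thm:main}]
Suppose that $x$ is admissible and $\liminf C(t)/t<\kappa'<\kappa$. Then $C(t)-\kappa't$ is unbounded below, so there are arbitrarily large regular times with
\begin{equation}\label{eq:bad}
 C(t)<\kappa't,\qquad c(t)<\kappa'.
\end{equation}
We derive a contradiction in each of three cases. The bound then follows from \eqref{eq:VP}.

\smallskip
\noindent\textit{Case 1: $\bar c_a\leq\bar c_e$.}
Write $\kappa_1=\bar c_a+\beta\sigma$, so that $0\leq\beta\leq1$ and $\beta(d-a-r)\leq r\gamma_a$. Put $U=U_{e+1}$ and
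\[
 \Psi_\beta=\Psi-\beta(\sigma t-U)_+ .
\]
If $N>e$, then $U>\sigma t$ by \eqref{eq:LU}, and $\bar c_N\geq\kappa_0$. If $N\leq e$, then $\bar c_N\geq\bar c_a$ by Lemma~\ref{lem:concave}. Since $\iota_{e+1}=1$, we also have $\rho_{e+1}+\beta((\sigma t-U)_+)'\geq\beta\sigma$, whatever the sign of $U-\sigma t$. So \eqref{eq:point} gives $c\geq\kappa+\Psi_\beta'$ in both situations, and
\[
 C(t)\geq\kappa t+\Psi_\beta(t)-O(1).
\]
It remains to show that $\Psi_\beta\geq0$ at the times \eqref{eq:bad}. This is clear if $N>e$. If $N\leq e$, then $\iota_k=0$ for $a<k\leq N$, and induction on $N$ gives
\[
 \gamma_NY_N+\sum_{a<k\leq N}L_k=\gamma_aY_a+\sum_{a<k\leq N}\big(k\gamma_k-(k-1)\gamma_{k-1}\big)y_k .
\]
The last sum is nonnegative by partial summation, because $k\gamma_k\geq a\gamma_a$ by \eqref{eq:range}. With $z=-y_{e+1}\geq0$ we have
\[
 U-\sigma t=Y_e-(d-e)z\geq Y_a-(d-a)z .
\]
Lemma~\ref{lem:viable} now gives $\Psi_\beta\geq r\gamma_az-\beta(d-a-r)_+z\geq0$.

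\smallskip
\noindent\textit{Case 2: $\bar c_a>\bar c_e$ and $e<b$.}
By concavity, $\bar c_N\geq\bar c_b\geq\kappa_0$. Integrating \eqref{eq:point} gives $C(t)\geq\kappa t-O(1)$.

\smallskip
\noindent\textit{Case 3: $\bar c_a>\bar c_e$ and $e=b$.}
Here $\gamma_e<a$ by \eqref{eq:range}. Put
\[
 V=\gamma_eR_e-q(q-1)t+eR_a-aR_e+U_{e+1}.
\]
Apply Lemma~\ref{lem:pair} at gap $N$, with weight one on the pairs $i\leq a<k\leq N$ and on the pairs $(e+1,k)$, and weight zero elsewhere. With \eqref{eq:secant} and \eqref{eq:range}, this gives
\[
 c\geq\gamma_NR_N'-q(q-1)+NR_a'-aR_N'+U_{e+1}' .
\]
Since $\gamma_N=\gamma_e+e-N$, we obtain
\[
 c-V'\geq(e-N)(R_N'-R_a')+(a-\gamma_e)(R_e'-R_N')\geq0 .
\]
Hence $C\geq V-O(1)$. Take a limit point of $x(t)/t$ along the times \eqref{eq:bad}, and average its coordinates over each of $[1,a]$, $(a,e]$ and $(e+1,d]$. Averaging does not affect $V$. By Lemma~\ref{lem:viable}, we get $X\in\mathcal X_e$ with
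\[
 G_e(X)\leq\kappa',\qquad X_{e+1}\leq w,\qquad a(X_a-w)\geq r(w-X_{e+1}).
\]
Moreover
\[
 G_e(X)\geq\bar c_e+e\gamma_e(X_a-w)+(a\gamma_a-e\gamma_e)(X_a-X_e)\geq\bar c_e .
\]
Let $X^0\in\mathcal X_e$ have its first $e$ coordinates equal to $w$ and the others equal to each other. Then $G_e(X^0)=\bar c_e$ and $0=a(X^0_a-w)\leq r(w-X^0_{e+1})$. The segment from $X$ to $X^0$ therefore meets $\Pi_e$ at a point where $G_e\leq\kappa'<\kappa_1$, which is impossible.
\end{proof}

\noindent\textit{Motions.}
Our templates are assembled from pieces of the following kind. Divide $\{1,\dots,d\}$ into consecutive \emph{groups}. Give each group $I$ an integer \emph{count} $Q_I\in[0,|I|]$, with total $n$, and mark its last $Q_I$ indices. Let every maximal set of equal coordinates within a group move with slope equal to its proportion of marked indices.

Within a group the slopes are nondecreasing in the index, so differences of coordinates never grow. Pairs within a group contribute nothing to $c$. If $0<Q_I<|I|$, the group becomes level in a time bounded by a constant multiple of its initial spread. At an open gap $i$, the slope $R_i'$ is the number of marks in $[1,i]$. Hence a concatenation of motions that keeps the coordinates ordered is a template, provided that no switch increases this number at an open gap. We call such switches \emph{legal}.

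Let $M(j,Q)$ be the motion with groups $[1,j]$ and $(j,d]$ and counts $Q$ and $n-Q$. Its cost is $c_j(Q)$. For $j\in[a,b]$ it is defined for $Q=Q_j$ and $Q=Q_j-1$. Write $M_j=M(j,Q_j)$. Under $M_j$ the two groups move apart, since $x_j'\geq Q_j/j>w$ and $x_{j+1}'\leq(n-Q_j)/(d-j)<n/d$.

\begin{proof}[Proof of \eqref{eq:single}]
We argue as in \cite[Theorem~1.2]{Mir}. For an admissible template, gap $a$ is eventually open, so $R_a'$ is eventually a constant integer. It exceeds $aw$, and therefore $c\geq c_a(q)$. The motion $M_a$ started at the origin is admissible and has cost $c_a(q)$.
\end{proof}

\begin{proof}[Lower bound in Theorem~\ref{thm:main}]
We start at the origin with $M_a$ and perform a sequence of moves. Each move begins and ends in one of the motions $M_j$. It takes place at times comparable to a parameter $T$, which is chosen large in terms of the path built so far. The notation $O(1)$ refers to bounds independent of $T$. Throughout we keep
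\begin{equation}\label{eq:safe}
 y_a\geq\varepsilon t,\qquad y_{b+1}\leq-\varepsilon t,
\end{equation}
where $\varepsilon>0$ depends only on the finitely many kinds of move that are used. Since $y_d\leq-\sigma t/d$, the second inequality holds whenever $x_{b+1}=x_d+O(1)$.

After a long time in $M_j$, the first group is level or fully marked, and the second is level or unmarked. So $R_i'$ has its largest possible value at every open gap $i\neq j$, and only gap $j$ can make a switch illegal.

\smallskip
\noindent\textit{Changing the index.}
We may switch from $M_j$ to $M_a$, since $M_a$ has $\max\{q,j-m\}\leq Q_j$ marks in $[1,j]$. This preserves \eqref{eq:safe}.

If $j<b$, we may also switch to $M_{j+1}$, which has $Q_{j+1}-1\leq Q_j$ marks in $[1,j]$. The first $j$ coordinates then stay within $O(1)$ of each other. If $Q_{j+1}=Q_j$, then $R_{j+1}\geq Q_{j+1}t-O(1)$. Otherwise $R_j'\geq Q_j$, and $R_j\geq Q_jt-O(1)$. Thus $x_a\geq t\min\{Q_j/j,Q_{j+1}/(j+1)\}-O(1)$, and \eqref{eq:safe} persists.

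\smallskip
\noindent\textit{Approaching $\kappa_0$.}
For $j\leq e$, a long run of $M_j$ brings $C(t)/t$ close to $c_j(q)$. For $j>e$, fix a small $\eta>0$. Switch from $M_j$ to $M(j,Q_j-1)$ at the time that makes $Y_j(T)=\eta T$. Then $Y_j\geq\eta t$ between this switch and $T$, so \eqref{eq:safe} holds, and
\[
 C(T)=c_j(jw+\eta)T+O(1).
\]
Since $q\leq Q_j-1<j$, the first group is level at time $T$, and we may legally switch to $M_a$.

\smallskip
\noindent\textit{The exchange move.}
Fix $j\in[a,e]$, and for $X\in\mathcal X_j$ put $z=w-X_{j+1}$. Let $\Omega_j$ be the set of $X\in\mathcal X_j$ for which all the inequalities defining $\mathcal X_j$ are strict and
\begin{equation}\label{eq:Omega}
 z>0,\qquad a(X_a-w)>rz,\qquad X_j-w<\frac{wz}{1-w}\quad\text{if }j>a .
\end{equation}
This set is nonempty. If $(j+1)w<n$, take $X_a$ slightly above $w$, and take $X_{a+1},\dots,X_{j+1}$ below $w$ and much closer to it. Otherwise $q=n$, and we take $X_{a+1},\dots,X_d$ close to $0$. In the limit the second condition becomes $n-aw>rw$, which is equivalent to $(a+1)w<n$. The points of $\Pi_j$ satisfy the weak forms of all the conditions, because $\xi_a\leq aw$. By convexity, $\Pi_j$ lies in the closure of $\Omega_j$.

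Take $X\in\Omega_j$ with $R=X_1+\dots+X_j<q$, and note that $R>aw\geq q-1$. Starting from $M_j$, we first reach the state $TX$ at time $T$. Consider the path that switches from $M_j$ to $M(j,q-1)$ at the time $s=(R-q+1)T+O(1)$ for which $R_j(T)=RT$. Both groups are level by time $s+O(1)$. The first is level already by time $O(1)$ if $j>a$, and the second is if $q<n$. We modify this path in two ways, neither of which changes $R_j$.
\begin{itemize}
\item If $j>a$, then when the first group reaches the height $X_jT<RT/j$, we split off $(a,j]$ as a group with count $0$.
\item If $j<d-1$, then when the second group first meets the line $\Lambda(t)=t-(1-X_{j+1})T$, we split off $\{j+1\}$ as a group with count $1$. This happens between the times $(1-X_{j+1})T$ and $T$, because $X_{j+1}>X_d$. At that moment the second group is level and has positive count: if $q=n$, then $T-s=(n-R)T+O(1)$ and $n-R>X_{j+1}$.
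\end{itemize}
At time $s$, one unit of count passes from the first of the current groups to the last. All these switches are legal, and $x(T)=TX$. The two modifications add $(jR_a-aR_j)'$ and $U_{j+1}'$ to the cost $c_j(R_j')$. Hence
\[
 C(T)=G_j(X)T+O(1).
\]

Now let the same motion continue. The coordinate $x_{j+1}$ follows $\Lambda$, which meets the line $wt$ at time $t_1=T+zT/(1-w)$. If $j>a$, it reaches the height $X_jT$ before $t_1$, by \eqref{eq:Omega}. At that moment we pass to the groups $[1,a]$, $\{a+1\}$, $(a+1,d]$ with counts $q-1$, $1$, $n-q$. This changes no slope $R_i'$ at an open gap. If $j=a$, these are already the groups. So $x_{a+1}$ now follows $\Lambda$. Since
\[
 Y_a(t_1)=\big(a(X_a-w)-rz\big)T>0,
\]
it meets $x_a$ at a time $t_2>t_1$, and $t_2/T$ depends only on $X$. Gap $a$ is then closed, and we legally switch to $M_a$.

We check \eqref{eq:safe}. The function $y_a-\varepsilon t$ increases until time $s$, decreases on $[s,t_2]$, and then increases again. At $t_2$ we have $y_a=(1-w)(t_2-t_1)$, which gives the first inequality. If $j<b$, then $x_{b+1}=x_d+O(1)$. If $j=b$, then $x_{b+1}$ follows $\Lambda$ only up to a fixed fraction, less than one, of the time $t_1$, and afterwards it equals $\max\{X_jT,x_d\}$. This gives the second inequality.

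\smallskip
\noindent\textit{Approaching $\kappa_1$.}
Assume $\kappa_1<\kappa_0$. We claim that $G_j(X)=\kappa_1$ for some $X\in\Pi_j$, where $j=a$ in the first alternative and $j=e$ in the second. In the second alternative this is the definition. In the first, write $\kappa_1=\bar c_a+\beta\sigma$ as before. On $\Pi_a$ we have $G_a=\bar c_a+r\gamma_az+u$, where
\[
 u=(d-a-1)(X_{a+1}-X_d)=\sigma-(d-a-r)z .
\]
If $\beta=1$, take $z=0$. Then $X_d>0$ because $(a+1)w<n$. If $\beta<1$, take $u=0$. Then $\kappa_1<c_a(q)$ gives $aX_a<q\leq n$, so again $X_d>0$. This proves the claim.

This point has $X_1+\dots+X_j<q$, since otherwise $G_j(X)\geq c_j(q)\geq\kappa_0$. An exchange move at a nearby point of $\Omega_j$ therefore brings $C(T)/T$ close to $\kappa_1$.

\smallskip
\noindent\textit{Concatenation.}
Fix $\eta>0$ and repeat the following cycle. Pass from $M_a$ to the required $M_j$, bring $C(t)/t$ below $\kappa+\eta$, and return to $M_a$. Then perform an exchange move with $j=a$ and $X_a$ close to $w$. Every gap is closed at some time during this last move. The resulting template is admissible by \eqref{eq:safe}, no gap tends to infinity, and $\liminf C(t)/t\leq\kappa+\eta$. By \eqref{eq:VP}, $\dimP\cS_{a,b}^*(\tau)\geq mn-\kappa$.

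If $a+b\leq d$, all exchange moves have $j=a$. The indices $b+1,\dots,d$ then always lie in the last group, so $x_{b+1}=x_d\leq(n-aw)t/(d-a)$. As $(n-aw)/(d-a)<n/d$, the template is also admissible for $\tau=0$. This proves the last assertion of the theorem.
\end{proof}

\section{The Hausdorff dimension}\label{sec:hausdorff}

Let $j$ be as in Theorem~\ref{thm:H}. By Lemma~\ref{lem:concave}, $j\in\{a,b\}$. We drop the subscript from $\bar c_j,\gamma_j,\xi_j,\nu_j,Y_j$, and we call $(j,d]$ the \emph{tail}. Put $\theta^*=\min\{\theta_j,\gamma(1-\xi)\}$, so that the right side of \eqref{eq:H} is $mn-\bar c-\theta^*$. Bounding the numerator in \eqref{eq:theta} gives
\begin{equation}\label{eq:small}
 \theta^*\leq2\sigma+2\sqrt{\sigma\big(\gamma\xi(1-\xi)+\sigma\big)} .
\end{equation}

In cases (A) and (B), all constants are independent of the small parameter $\tau$. We have $\xi>0$, and $1-\xi$ is bounded away from zero. If $\nu=0$, then $jn/d\notin\Z$, so $\xi$ is bounded away from zero too.

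In case (C) we have $\gamma=m$, $\xi=w$ and $\nu=m-1$. If $\sigma\geq m(1-w)$, then $\theta_1\geq m(1-w)$, and \eqref{eq:H} asserts that the dimension is $mn-m$. The motion $M_1$ always gives this lower bound, and $\cS_{1,d-1}(\tau)$ decreases as $\tau>0$ increases. So we may assume $\sigma\leq m(1-w)$. As $\sigma=m-d(1-w)$, this gives
\begin{equation}\label{eq:C}
 \frac m{d+m}\leq1-w\leq\frac md,\qquad \sigma,\ \theta^*\leq\frac{m^2}d .
\end{equation}
Implied constants in case (C) depend only on $m$. In all three cases $bw<n$.

\begin{proof}[Lower bound in Theorem~\ref{thm:H}]
If $\theta^*=\gamma(1-\xi)$, we use $M_j$. Otherwise we adapt the self-similar standard templates of \cite{DFSU}. Choose $\ell$ for which the quotient $\theta$ in \eqref{eq:theta} is close to $\theta_j$ and less than $\gamma(1-\xi)$. Then $\sigma(1+1/\ell)\leq\theta$.

At time $1$, let $x_1=\dots=x_{j+1}=w$ and let the other coordinates be equal, so that $U_{j+1}=\sigma$. Run $M_j$ until $t'=1+\xi\ell$, and then run $M(j,Q_j-1)$ until $1+\ell$. Until the tail is level, $U_{j+1}$ decreases at a rate equal to the count of the tail. Later we split off $\{j+1\}$ with count $1$. From then on $U_{j+1}$ increases, at rate $\nu+1$ before $t'$ and at rate $\nu$ after $t'$, and this rate is added to the cost. We time the split so that $U_{j+1}(1+\ell)=\sigma(1+\ell)$.

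Levelling and splitting together need time at most $\sigma(2+\ell)\leq2\theta\ell$. The time available is $(1-\xi)\ell$ if $Q_j=n$, it is $\xi\ell$ if $\nu=0$, and it is $\ell$ otherwise. The first two possibilities exclude each other because $j\leq d-2$, and neither occurs in case (C). So there is enough time, by \eqref{eq:small} and \eqref{eq:C}.

We arrive at $x(1+\ell)=(1+\ell)x(1)$. Gap $j$ is closed there, and the switch back to $M_j$ is legal. Extend the path by $x((1+\ell)t)=(1+\ell)x(t)$. The interval $[1,1+\ell]$ costs $\bar c\ell+\sigma(1+\ell)$, so
\[
 C(1)=\bar c+\sigma(1+1/\ell)\leq\bar c+\theta,\qquad C(t')=(\bar c+\theta)t' .
\]
Since $C$ is convex on $[1,t']$ and on $[t',1+\ell]$, we get $C(t)\leq(\bar c+\theta)t$ for all $t$. Restricting to $t\geq1$ and translating gives a template at bounded distance from this path.

This path has $y_j\geq0\geq y_{j+1}$, with equality at the end of each period. A small perturbation makes it admissible. If $j=a$, start instead from $x_1=\dots=x_{j+1}=w+\varepsilon$. If $j=b$, start from $x_1=\dots=x_{j-1}=w+2\varepsilon$ and $x_j=x_{j+1}=w-\varepsilon$. In the latter case the first group becomes level, and we split off $\{j\}$ with count $0$ when it reaches the height $(w-\varepsilon)(1+\ell)$. In both cases the other switching times move by $O(\varepsilon)$, and $C(t)/t$ changes by $O(\varepsilon)$. Concavity of $Y$ on each period gives $y_a\geq Y/j\geq\varepsilon t/j$, and $y_{b+1}\leq-\varepsilon t$ by construction. Now apply \eqref{eq:VP}, and let $\varepsilon\to0$ and $\theta\to\theta_j$.
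\end{proof}

\begin{proof}[Upper bound in Theorem~\ref{thm:H}]
By \eqref{eq:VP}, it suffices to rule out an admissible template with
\begin{equation}\label{eq:assume}
 C(t)\leq(\bar c+\theta)t\quad\text{for all large }t,\qquad 0<\theta<\theta^* .
\end{equation}
Let $\mathcal J=\{j\}$ in case (A), and $\mathcal J=\{1,d-1\}$ in cases (B) and (C). In the latter cases
\[
 Q_{d-1}=\gamma_{d-1}=n,\qquad \xi_{d-1}=1-w+\sigma,\qquad \bar c_{d-1}=\bar c+(n-1)\sigma .
\]
In cases (A) and (B) there is a constant $\Delta>0$ with $\bar c_i\geq\bar c+\Delta$ for all $i\in[a,b]\setminus\mathcal J$. For (B), note that at $\tau=0$ the concave sequence $\bar c_i$ is symmetric about $d/2$, and $\bar c_2\geq2mw-2(1-w)>mw=\bar c_1$ because $n\geq3$.

\smallskip
\noindent\textit{The excursions.}
Consider a component of $\{t:y_{j+1}<\min\{0,y_j\}\}$ that contains a time at which $N=j$ and the tail is level. The closed convex hull of the times in this component with $N=j$ is called a \emph{main excursion}. Put $\zeta=(d-j)|y_{j+1}|$. At an endpoint of a main excursion,
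\begin{equation}\label{eq:end}
 y_j\geq0\geq y_{j+1},\qquad U_{j+1}=\sigma t+Y-\zeta .
\end{equation}
If $j=a$, then $\zeta=0$ there. If $j=b$, then $y_j=0$ there, and gap $j$ is closed at the corresponding endpoint of the component. So $\zeta$ is at most $d$ times the distance between these two endpoints, and $N\neq j$ between them.

In cases (B) and (C), consider also a component of $\{x_{d-1}>x_d\}$ that contains times at which $[1,d-1]$ is level. The convex hull of these times is a \emph{secondary excursion}, and we set $\zeta=0$ at its endpoints. It meets no main excursion, because during a main excursion $[1,d-1]$ is never level and gap $d-1$ is closed at some time.

All excursions are bounded. Otherwise, for some $i\in\mathcal J$, gap $i$ is eventually open and $R_i'$ is eventually a constant integer at least $jw$ or $(d-1)w$, respectively. Then $c\geq c_i(Q_i)>\bar c+\theta$, contrary to \eqref{eq:assume}.

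\smallskip
\noindent\textit{A second potential.}
Put $Z=\sum_{k>j}U_k$. We construct a continuous, locally piecewise-linear function $\Phi$ and constants $\eta,K_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] Outside the excursions, $c-\bar c-\Phi'\geq\eta$ if $N\in\mathcal J$, and $c-\bar c-\Phi'\geq-K_0$ otherwise. In case (C), $c-\bar c-\Phi'\geq1/3$ outside the excursions for every $N$.
\item[(ii)] At endpoints of main excursions, $\gamma Y-\zeta\leq\Phi\leq\gamma Y+Z-\sigma t+\zeta$.
\item[(iii)] At endpoints of secondary excursions, $\Phi-nY_{d-1}$ equals $\sigma t$ times a fixed number in $[0,n-1]$.
\item[(iv)] $\Phi\geq-\sigma t$ whenever $N\in\mathcal J$.
\end{enumerate}

In case (A), take
\[
 \Phi=\gamma Y+\tfrac12(Z-\sigma t\mp Y),
\]
with the upper sign if $\nu\geq1$ and the lower sign if $\nu=0$. Property (ii) follows from \eqref{eq:end} and $Z\geq U_{j+1}$, and (iv) is clear. For (i), let $N=j$ outside the excursions, so that the tail is not level, and put $Q=R_j'$. Use \eqref{eq:secant} and Lemma~\ref{lem:pair} with weight $1/2$ on the tail. They show that $c-\bar c-\gamma Y'-Z'/2$ is at least $(Q-Q_j)(Q-Q_j+1)$, and at least $1/2$ if the tail carries labels of both signs. The latter happens for $Q=Q_j-1$ if $\nu\geq1$, and for $Q=Q_j$ if $\nu=0$. So this quantity is at least
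\[
 \tfrac12(Q_j-Q)=\tfrac12(1-\xi-Y')\quad\text{if }\nu\geq1,\qquad
 \tfrac12(Q-Q_j+1)=\tfrac12(\xi+Y')\quad\text{if }\nu=0 .
\]
This proves (i), since $\Phi'$ is bounded.

In cases (B) and (C), choose $\alpha_2,\dots,\alpha_{d-1}\in(0,1)$ with sum $m-1$, and put $A_N=\sum_{2\leq k\leq N}\alpha_k$. Take
\[
 \Phi=(m+N-1-2A_N)Y_N+\sum_{2\leq k\leq N}\alpha_kL_k+\sum_{N<k<d}(1-\alpha_k)U_k+(N-2-A_N+\alpha_2)\sigma t .
\]
Continuity is checked as in Lemma~\ref{lem:point}. Properties (ii) and (iii) follow by setting $N=1$ and $N=d-1$, and (iv) follows from $A_N\leq\min\{N-1,m-1\}$. Suppose that $N\in\mathcal J$ outside the excursions. The side of gap $N$ that has $d-1$ indices is then not level, and it carries labels of both signs because $m,n\geq2$. Moreover $c-\bar c-\Phi'$ is at least the remainder in Lemma~\ref{lem:pair}, with weights $v_{ik}=1-\alpha_i$ if $N=1$ and $v_{ik}=\alpha_k$ if $N=d-1$. This proves (i) in case (B).

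In case (C), let $\alpha_k=(m-2)/(d-2)$, increased by $1/2$ for $k=2$ and $k=d-1$. Then $1-\alpha_k\geq1/3$ for large $n$. Let $N=1$. If some plus label of the tail lies in an earlier block than some minus label, the remainder is at least $1/3$. If not, the first block of the tail has no plus label or has all the minus labels of the tail. Then $x_2'\geq(n-1)/(d-1)\geq2/3$, and a later block has a plus label, so the remainder is at least $\alpha_2x_2'\geq1/3$. The case $N=d-1$ is the same with the order reversed.

Still in case (C), let $2\leq N\leq d-2$ and $p=N-R_N'$. Lemma~\ref{lem:pair} gives
\begin{align*}
 c-\Phi'&\geq(N-p)(m-p)-(m+N-1-2A_N)\big(N(1-w)-p\big)-N\sigma\\
 &=p^2-(1+2A_N)p+N(1-w)(n-N+1+2A_N)\\
 &\geq N(1-w)(n-N+1+2A_N)-(A_N+\tfrac12)^2 .
\end{align*}
In this range $A_N=\frac12+(m-2)(N-1)/(d-2)$, so the last expression is concave in $N$. By \eqref{eq:C}, it equals $2m-1+O(1/n)$ at $N=2$ and at $N=d-2$. Since $\bar c\leq m$ and $m\geq2$, this proves (i).

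\smallskip
\noindent\textit{The cost of an excursion.}
Put
\[
 E_1=C-\bar ct-\Psi,\qquad E_2=C-\bar ct-\Phi .
\]
In cases (A) and (B), Lemma~\ref{lem:point} shows that $E_1$ is nondecreasing, with $E_1'\geq\Delta$ when $N\notin\mathcal J$. By \eqref{eq:assume}, $N\in\mathcal J$ at arbitrarily large times. For a small constant $\lambda>0$, the function $E_1+\lambda E_2$ grows at rate at least $\lambda\eta$ outside the excursions, but it is at most $(2\theta+\sigma)t$ when $N\in\mathcal J$. So there are infinitely many excursions. In case (C), the same follows from $E_2$ alone, because there $\Phi\geq-\sigma t$ for every $N$.

List the excursions as $[s_k,t_k]$. Let $\chi_k=1$ for main excursions and $\chi_k=0$ for secondary ones. Put $g_k=s_{k+1}-t_k$, and let $g_k^*$ be the measure of the times in $[t_k,s_{k+1}]$ with $N\notin\mathcal J$.

During a main excursion $[s,t]$, gap $j$ is open and $Z$ vanishes somewhere. By Lemma~\ref{lem:pair},
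\begin{equation}\label{eq:mainexc}
 C(t)-C(s)\geq\bar c(t-s)+\gamma\big(Y(t)-Y(s)\big)+Z(t).
\end{equation}
So (ii) gives $E_2(t)-E_2(s)\geq\sigma t-\zeta(s)-\zeta(t)$. For a secondary excursion, Lemma~\ref{lem:pair} at gap $d-1$ and (iii) give $E_2(t)\geq E_2(s)$. Put $\widetilde E_2=E_2-\zeta$. With (i), we obtain a constant $K_1$ such that
\begin{equation}\label{eq:I}
 \widetilde E_2(s_{k+1})-\widetilde E_2(s_k)\geq\chi_k\sigma t_k+\eta g_k-K_1g_k^* .
\end{equation}

In cases (A) and (B) we also have
\begin{align}
 E_1(s_{k+1})-E_1(s_k)&\geq\chi_k\sigma t_k+\Delta g_k^*,\label{eq:II}\\
 E_1(s_{k+1})-E_1(s_k)&\geq\chi_k\sigma t_k+(1-\chi_{k+1})\tfrac m2\sigma t_k .\label{eq:III}
\end{align}
To prove these, we use the terms $\rho_i$ in \eqref{eq:point}. If $y_i\leq0$ on $[u,u']$ and $U_i(u)\leq\sigma u$, then $\rho_i$ occurs in \eqref{eq:point} throughout $[u,u']$, and
\begin{equation}\label{eq:row}
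 \int_u^{u'}\rho_i\geq\min\{U_i(u'),\sigma u'\}-U_i(u).
\end{equation}
If $y_i(u')=0$, the minimum equals $\sigma u'$.

Let excursion $k$ be main, and let $u$ be a time in it at which the tail is level. If $j=a$, then \eqref{eq:row} with $i=j+1$ and $u'=t_k$ contributes $\sigma t_k$. If $j=b$, let $u'\geq t_k$ be the time at which gap $j$ closes. Then $\rho_{j+1}$ contributes $\min\{U_{j+1}(u'),\sigma u'\}$. Since $U_j(u')=U_{j+1}(u')$, the term $\rho_j$ contributes at least $(\sigma u'-U_{j+1}(u'))_+$ before $y_j$ next vanishes, which happens no later than $s_{k+1}$. This proves \eqref{eq:II}, and also \eqref{eq:III} when $\chi_{k+1}=1$.

If $\chi_k=1$ and $\chi_{k+1}=0$, then each of $\rho_2,\dots,\rho_{d-1}$ contributes at least $\sigma t_k$ in the same way. This gives \eqref{eq:III}, since $d-3\geq m/2$.

Finally, let $\chi_k=\chi_{k+1}=0$, and let $u\in(t_k,s_{k+1})$ be the first time at which gap $d-1$ closes. At $t_k$ we have $\Psi=nY_{d-1}$ and $L_i=0$ for $i<d$. Use Lemma~\ref{lem:pair} at gap $d-1$ on $[t_k,u]$, and \eqref{eq:row} after $u$. With all quantities evaluated at $u$, the left side of \eqref{eq:III} is at least
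\begin{equation}\label{eq:sec}
 nY_{d-1}+\sum_{i<d}L_i-\Psi+\sum_{N<i<d}(\sigma u-U_i)_+
 =P(y)+\sum_{N<i<d}(1-\iota_i)(\sigma u-U_i)_+ ,
\end{equation}
where $P$ is the linear form
\[
 P(y)=nY_{d-1}+\sum_{i<d}L_i-\gamma_NY_N-\sum_{1<i\leq N}(1-\iota_i)L_i-\sum_{N<i<d}\iota_i(U_i+Y_d).
\]
Since $y_{d-1}=y_d$, we can write
\[
 y=\sum_{l\leq N}\pi_l^+\mathbf 1_{[1,l]}-\sum_{N\leq l\leq d-2}\frac{\pi_l}{d-l}\mathbf 1_{(l,d]},\qquad \pi_l^+,\pi_l\geq0 .
\]
Direct evaluation gives $P(\mathbf 1_{[1,l]})=l(n-Q_l)\geq0$ for $l\leq N$. For $N\leq l\leq d-2$ it gives
\[
 P_l:=P\Big(-\frac{\mathbf 1_{(l,d]}}{d-l}\Big)=\frac{(l-Q_l)(d-1-l)+n-Q_l}{d-l}\geq0 .
\]
We have $\sum\pi_l=\sigma u+Y_N\geq\sigma u$, and $U_i=\sum_{l\geq i}\pi_l$ for $i>N$. Choose $\tilde\pi_l\in[0,\pi_l]$ with sum $\sigma u$, filling the largest indices first. Then $(\sigma u-U_i)_+=\sum_{l<i}\tilde\pi_l$. Exactly $d-1-l-(n-Q_l)$ indices $i\in(l,d-1]$ have $\iota_i=0$. So \eqref{eq:sec} is at least
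\[
 \sum_l\tilde\pi_l\big(P_l+d-1-l-n+Q_l\big)=\sum_l\tilde\pi_l\,\frac{m(d-1-l)}{d-l}\geq\frac m2\sigma u .
\]
This completes the proof of \eqref{eq:III}.

\smallskip
\noindent\textit{Combining the potentials.}
In cases (A) and (B), fix $\lambda>0$ with $\lambda K_1\leq(\frac15-\lambda)\Delta$, and put $K=2m/5$ and $\eta_0=\lambda\eta/2$. In case (C), put $\lambda=1$ and $K=\eta_0=1/6$. Define
\[
 W_k=(1-\lambda)E_1(s_k)+\lambda\widetilde E_2(s_k)-(1-\chi_k)K\sigma s_k .
\]
We claim that
\begin{equation}\label{eq:key}
 W_{k+1}-W_k\geq\chi_k\sigma t_k+(1-\chi_k)K\sigma s_k+\eta_0g_k .
\end{equation}
In cases (A) and (B), add \eqref{eq:I}, \eqref{eq:II} and \eqref{eq:III} with weights $\lambda$, $\frac15-\lambda$ and $\frac45$, and use $K\sigma\leq\eta_0$.

In case (C), at the end of a main excursion we have $\gamma Y+Z-\Phi\geq\sigma t+\frac12U_{d-1}$. So \eqref{eq:mainexc} and (i) give
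\[
 E_2(s_{k+1})-E_2(s_k)\geq\chi_k\big(\sigma t_k+\tfrac12U_{d-1}(t_k)\big)+\tfrac13g_k .
\]
Suppose that $\chi_{k+1}=0$. The function $U_{d-1}=x_{d-1}-x_d$ is $1$-Lipschitz, and it is at least $\sigma s_{k+1}$ at time $s_{k+1}$. If $\chi_k=0$, it vanishes somewhere in $[t_k,s_{k+1}]$. Hence $\chi_kU_{d-1}(t_k)+g_k\geq\sigma s_{k+1}$, and \eqref{eq:key} follows.

\smallskip
\noindent\textit{The running average.}
Put $\mu_k=W_k/s_k$. By \eqref{eq:key}, $\mu_k\geq0$ for large $k$. Write $[s_k,t_k]=[s,t]$ with $t=(1+\ell)s$. Let $i=j$ if this excursion is main and $i=d-1$ if it is secondary. By Lemma~\ref{lem:point}, (ii) and (iii),
\[
 W_k\leq C(s)-\bar cs-\gamma_iY_i(s).
\]
On $[s,t]$ the function $Y_i$ is concave and nonnegative, and it has no slope in $(-\xi_i,1-\xi_i)$. So at $t'=(1+\xi_i\ell)s$ we have $Y_i(t')\geq\xi_i(1-\xi_i)\ell s$. Integrate Lemma~\ref{lem:pair} over $[s,t']$ and use \eqref{eq:assume}. This gives
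\begin{equation}\label{eq:amp}
 \mu_k+\gamma_i\xi_i(1-\xi_i)\ell+\frac1s\int_s^{t'}(U_{i+1}')_+\leq\theta(1+\xi_i\ell).
\end{equation}
In particular $\mu_k\leq\theta$. Put $\delta=\theta^*-\theta>0$.

Suppose that the excursion is main. We have $(U_{j+1}')_+\leq m-j+R_j'=\nu+\xi+Y'$, and the integral of $(U'_{j+1})_+$ over $[s,t]$ is at least $U_{j+1}(t)$. By \eqref{eq:end} and $Y(t')\geq\xi(t-t')$,
\[
 \int_s^{t'}(U_{j+1}')_+\geq\sigma t-\nu(t-t')-\zeta(t).
\]
Comparing \eqref{eq:amp} with \eqref{eq:theta}, we get $\mu_k+\delta\leq\sigma(1+1/\ell)+\zeta(t)/s$, that is,
\begin{equation}\label{eq:m}
 (\mu_k+\delta)(t-s)\leq\sigma t+\ell\zeta(t).
\end{equation}
The last term is needed only in case (A), and only if $\sigma(1+\ell)>\nu(1-\xi)\ell$. In that event $\ell=O(\sqrt\sigma)$. This is immediate if $\nu\geq1$, and it follows from \eqref{eq:amp} and \eqref{eq:small} if $\nu=0$. Since $\zeta(t)\leq dg_k$, we may replace $\ell\zeta(t)$ in \eqref{eq:m} by $\eta_0g_k/2$.

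Suppose that the excursion is secondary. Put $\Gamma=\xi_{d-1}(n(1-\xi_{d-1})-\theta^*)$. Then \eqref{eq:amp} gives $\mu_k+\delta\leq\theta^*-\Gamma\ell$, and so
\begin{equation}\label{eq:s}
 (\mu_k+\delta)(t-s)\leq\frac{(\theta^*)^2}{4\Gamma}s\leq K\sigma s .
\end{equation}
The last step uses \eqref{eq:small}. In case (B), $(\theta^*)^2/(4\Gamma)\leq(m/n+o(1))\sigma$ as $\tau\to0$, and $m/n<2m/5$. In case (C), \eqref{eq:C} gives $\Gamma\geq1$ and $(\theta^*)^2=O(\sigma/n)$.

Finally, $\mu_k+\delta\leq\theta^*\leq\eta_0/2$. Together with \eqref{eq:key}, \eqref{eq:m} and \eqref{eq:s}, this gives $W_{k+1}-W_k\geq(\mu_k+\delta)(s_{k+1}-s_k)$. Equivalently,
\[
 \mu_{k+1}-\mu_k\geq\delta\,(1-s_k/s_{k+1}).
\]
Since $s_k\to\infty$, the sum of the right sides diverges. This contradicts $\mu_k\leq\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \cite[Theorem~3.3]{DFSU}, $\widehat\omega(A)=\omega$ is equivalent to $\limsup h_{A,1}(t)/t=-\tau$. Hence
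\[
 \cS_{1,d-1}(\tau)\subseteq\{\widehat\omega\geq\omega\}\subseteq\cS_{1,d-1}(\tau')\qquad(0<\tau'<\tau).
\]
For $j=1$, the quotient in \eqref{eq:theta} extends continuously to $\ell=\infty$ and tends to infinity as $\ell\to0$, locally uniformly in $\tau>0$. So $\theta_1$ is continuous in $\tau$, and Theorem~\ref{thm:H} gives the dimension of $\{\widehat\omega\geq\omega\}$. For small $\tau$, the unperturbed self-similar templates above have $\liminf y_1(t)/t=0$, so they give the same lower bound for $\{\widehat\omega=\omega\}$. The closed formula follows from \eqref{eq:closed} with $\bar c_1=mw$, $\gamma_1=m$, $\xi_1=w=\omega/(1+\omega)$ and $m-\sigma=d(1-w)$.
\end{proof}

\end{document}
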